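\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\M{{\widetilde{M}}}
\def\la{\lambda}
\def\h{{\rm h}_{\rm top}(g)}

\begin{document}
\title{Zero entropy and short loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain and Petean proved that every smooth metric on a closed manifold
$M$ has positive topological entropy if some finite simply connected complex
maps to $M$ with exponentially growing rank in loop space homology.
We give a short proof. It rests on one formula, which deforms an
$i$-parameter family of loops in a simplicial complex to polygons with all but
at most $i$ of their corners at vertices. The formula replaces the cell complex of
piecewise linear loops and the two successive approximations in Gromov's
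argument, on which the original proof depends.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold with a $C^{\infty}$ Riemannian
metric $g$. Write $n_T(p,q)$ for the number of geodesics from $p$ to $q$ whose
length is at most $T$. By a theorem of R. Ma\~n\'e \cite{Man}, which uses work
of Y. Yomdin \cite{Y}, the {\it topological entropy} of the geodesic flow is
\begin{equation}\label{mane}
\h=\lim_{T\to\infty}\frac1T\log\int_{M\times M}n_T(p,q)\,dp\,dq .
\end{equation}
Any feature of the topology of $M$ that forces exponentially many geodesics is
therefore an obstruction to zero entropy.

The first such feature to be found was exponential growth of the fundamental
group, by E.I. Dinaburg \cite{D}. A. Manning \cite{Ma} sharpened this to
\begin{equation}\label{manning}
\h\geq\la(g),
\end{equation}
where the {\it volume entropy} $\la(g)$ is the exponential rate at which balls
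grow in the universal covering $\M$. (This also follows from \eqref{mane},
since $\int_M n_T(p,q)\,dq$ is at least the volume of a ball of radius $T$ in
$\M$.) For simply connected manifolds, a second obstruction comes from the
homology of the pointed loop space $\Omega M$, through work of M. Gromov
\cite{G1}; see \cite{P}. G.P. Paternain and J. Petean extended it to arbitrary
fundamental groups. We give a simpler proof of their theorem, which is called
the Technical Lemma in \cite{PP}.

\medskip

\noindent{\bf Main Theorem.} {\it Let $K$ be a finite simply connected CW
complex, $f:K\to M$ a continuous map and $\F$ a field. Denote by $R_j$ the
rank of $\Omega(f)_*:H_j(\Omega K,\F)\to H_j(\Omega M,\F)$, and suppose that
\[R:=\limsup_{i\to\infty}\frac1i\log\sum_{j\leq i}R_j>0 .\]
Then $\h>\la(g)/2$ for every smooth metric $g$ on $M$.}

\medskip

The difficulty is that Morse theory counts geodesics by length, whereas the
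hypothesis counts classes by degree. One needs Gromov's estimate that classes
of degree $i$ are carried by loops of length at most $Ci$. His argument
(\cite[\S4]{G1}, \cite[Theorem 7.3]{G3}), which is written out in \cite{P} and
adapted in \cite{PP}, has four steps:
\begin{enumerate}
\item[(a)] approximate a family of loops by piecewise linear ones;
\item[(b)] make the piecewise linear loops into a cell complex;
\item[(c)] push the family into the $i$-skeleton of that complex by cellular
approximation, so that each loop has at most $2i$ sides outside the
1-skeleton of $K$;
\item[(d)] collapse the 1-skeleton of $K$.
\end{enumerate}

We keep Gromov's step (d) and replace (a), (b) and (c) by formula
\eqref{formula} below. To each vertex $v$ of the parameter complex one assigns
an edge path in $K$, as in any simplicial approximation. At a parameter $x$ one
would normally average these paths, with the barycentric coordinates $x_v$ as
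weights. Instead we follow them one after another, giving the path of $v$ the
fraction $x_v$ of the time. In an $i$-dimensional complex at most $i+1$
coordinates are non-zero, so we change paths at most $i$ times. This is the
whole estimate.

The rest of the proof also becomes shorter. We do not approximate $f$ by a
Lipschitz map, and we count geodesics in $M$ itself, since by
\eqref{manning} it is enough to show that the entropy is positive. As in
\cite{PP}, Ma\~n\'e's formula and classical Morse theory are quoted. No form of
Gromov's estimate is assumed.

There are other routes to that estimate. It can be read off from the
Adams--Hilton model \cite{AH}, granted the theorem that this model computes
$H_*(\Omega K)$. A. Nabutovsky and R. Rotman \cite{NR} proved an effective
version for Riemannian manifolds by a longer geometric construction.
J. Block, F. Manin and S. Weinberger \cite[\S5]{BMW} combine ideas from
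\cite{G3} and \cite{NR} to control null-homologies as well. Passing from a path
to its neighbour at a moving instant is a device familiar from these last two
papers, and the weights in \eqref{formula} are those of the classical
Alexander--Whitney approximation to the diagonal. Our contribution is the
observation that, with these weights, simplicial approximation alone does the
work of (a), (b) and (c).

For completeness we also deduce the applications in dimensions four and five
\cite[Theorems A and C]{PP}. A finite simply connected complex is called
{\it elliptic} if its rational homotopy has finite total dimension.

\medskip

\noindent{\bf Corollary.} {\it Suppose that $M$ has dimension $n=4$ or $5$,
that $\pi=\pi_1(M)$ is infinite and that $\h=0$. Then $\M$ is rationally
homotopy equivalent to a finite elliptic complex, and
$H_{n-2}(\M,\Z)\cong H^2(\pi,\Z[\pi])$.

If $n=4$, the Euler characteristic and the signature of $M$ vanish. If in
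addition $\pi$ has polynomial growth, then some finite covering of $M$ is
homeomorphic to $S^3\times S^1$ or to a nilmanifold, or is s-cobordant to
$S^2\times\T^2$.}

\section{Proof of the Main Theorem}

We realize a finite simplicial complex $K$ in the Euclidean space that has its
vertices as an orthonormal basis, so its diameter is at most $\sqrt2$. The
coordinates $y_w$ of a point $y\in K$ are then its barycentric coordinates, and
the vertices $w$ with $y_w>0$ span a simplex of $K$, the {\it carrier} of $y$.
We write $K^1$ for the 1-skeleton. Homotopies of loops fix the base point.

\begin{Lemma}\label{key}
Let $K$ and $L$ be finite simplicial complexes with $\dim L\leq i$, and let
$H:L\times[0,1]\to K$ be a family of loops based at a vertex $*$. After
rescaling time to $[0,k]$ for a suitable integer $k$, the family is homotopic
to a family $G:L\times[0,k]\to K$ in which each loop $G(x,\cdot)$ is affine on
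the intervals $[j,j+1]$ and has at most $2i$ of these sides not contained in
$K^1$.
\end{Lemma}

\begin{proof}
The open sets $\{(x,t):H(x,t)_w>0\}$, one for each vertex $w$ of $K$, cover
$L\times[0,1]$. Subdivide $L$ finely, take $k$ large and rescale time to
$[0,k]$. By the Lebesgue number lemma, for each vertex $v$ of $L$ and each
$j=0,\dots,k$ there is then a vertex $w(v,j)$ of $K$ such that
\begin{equation}\label{star}
H(x,t)_{w(v,j)}>0\quad\text{whenever } x_v>0 \text{ and } |t-j|<1 .
\end{equation}
Since $H(v,0)=H(v,k)=*$, this forces $w(v,0)=w(v,k)=*$.

Order the vertices of $L$. For $x\in L$, cut $[0,k+1]$ into consecutive
intervals $I_v(x)$ of lengths $(k+1)x_v$, in that order. Put
\begin{equation}\label{formula}
G(x,j)=\sum_v \big|I_v(x)\cap[j,j+1]\big|\; w(v,j),\qquad j=0,\dots,k,
\end{equation}
where $|\cdot|$ denotes length, and interpolate affinely in $t$.

The weights in \eqref{formula} are continuous in $x$, add up to $1$, and vanish
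when $x_v=0$. So by \eqref{star}, $G(x,t)$ lies in the carrier of $H(x,t)$.
Hence $G$ and the straight line homotopy from $H$ to $G$ take values in $K$.
They equal $*$ at $t=0$ and $t=k$.

At most $i+1$ of the $x_v$ are non-zero, so there are at most $i$ cuts inside
$(0,k+1)$. If $(j,j+1)$ contains no cut, then \eqref{formula} has a single
term and $G(x,j)$ is a vertex of $K$. Thus all but at most $2i$ sides of
$G(x,\cdot)$ have vertices at both ends, and such a side is an edge of $K$ or a
point.
\end{proof}

Let $p,q\in M$ be non-conjugate, and let $\Omega^T(p,q)$ be the space of
piecewise smooth paths $\gamma:[0,1]\to M$ from $p$ to $q$ with
$\int_0^1|\dot\gamma|^2\leq T^2$. The fact we need from Morse theory is that
$\Omega^T(p,q)$ has the homotopy type of a finite CW complex with $n_T(p,q)$
cells \cite[Theorem 16.3]{Mi}.

\begin{Corollary}\label{count}
Let $K$, $f$ and $R_j$ be as in the Main Theorem, and let $D$ be the diameter
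of $M$. There is a constant $C>0$ such that, for every $i\geq0$ and all
non-conjugate $p,q\in M$,
\[n_{Ci+2D+1}(p,q)\geq\sum_{j\leq i}R_j .\]
\end{Corollary}

\begin{proof}
Up to homotopy equivalence, $K$ is a finite simplicial complex
\cite[Theorem 2C.5]{Ha}, based at a vertex $*$. As $K$ is simply connected, the
inclusion $K^1\subset K$ is null-homotopic relative to $*$. By homotopy
extension we may therefore assume that $f$ sends all of $K^1$ to one point
$o$. Fix $\rho>0$ with $2\rho$ less than the injectivity radius of $M$. By
uniform continuity there is an integer $m\geq1$ such that
\[d(f(y),f(z))\leq\rho\quad\text{whenever } |y-z|\leq\sqrt2/m .\]
Set $C=2m\rho$.

Take any $r$ homology classes of $\Omega K$, of degrees at most $i$, whose
images under $\Omega(f)_*$ are linearly independent. We must show that
$r\leq n_T(p,q)$, where $T=Ci+2D+1$. These classes come from the homology of a
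finite simplicial complex $L$ with $\dim L\leq i$, under a map
$L\to\Omega K$. (Glue the singular simplices of representing cycles along their
faces and subdivide twice.) We may take this map to be the family $G$ of Lemma
\ref{key}.

Let $c_x$ be the broken geodesic that joins the points $f(G(x,l/m))$,
$l=0,\dots,km$, by minimizing legs. Since $G(x,\cdot)$ has speed at most
$\sqrt2$, each leg has length at most $\rho$, and $c_x(t)$ is within $2\rho$ of
$f(G(x,t))$. So $c_x$ depends continuously on $x$, and moving along minimizing
geodesics gives a homotopy from $f\circ G$ to the family $c_x$. A side of
$G(x,\cdot)$ that lies in $K^1$ produces only constant legs. Therefore
\[\operatorname{length}(c_x)\leq 2i\cdot m\cdot\rho=Ci .\]

Now add to each $c_x$ fixed minimizing geodesics from $p$ to $o$ and from $o$
to $q$. This operation is a homotopy equivalence from $\Omega M$ to the space
of paths from $p$ to $q$, so the $r$ classes stay independent. The new paths
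have $N=km+2$ legs, whose lengths $\ell_\nu(x)$ are continuous in $x$ and add
up to at most $T-1$. To pass from length to energy (a step that cannot be
skipped, see \cite[Appendix A]{AF}), reparametrize them on $[0,1]$ so that the
time spent on the $\nu$-th leg is proportional to $\ell_\nu(x)+1/N$. This does
not change the homotopy class of the family, and it makes all speeds at most
$T$. The $r$ classes thus come from $\Omega^T(p,q)$, and
$r\leq\dim H_*(\Omega^T(p,q),\F)\leq n_T(p,q)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Sard's theorem almost every pair $(p,q)$ is non-conjugate. Corollary
\ref{count} and \eqref{mane} give
\[\h\geq\limsup_{i\to\infty}\frac{1}{Ci+2D+1}
\log\Big(\operatorname{Vol}(M)^2\sum_{j\leq i}R_j\Big)=\frac RC .\]
Averaging this with \eqref{manning}, we obtain
\[\h\geq\frac{R}{2C}+\frac{\la(g)}2>\frac{\la(g)}2 .\qedhere\]
\end{proof}

\section{Proof of the Corollary}

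This section follows the plan of \cite[\S\S4--5]{PP}. It treats the two
dimensions together, and it needs neither homology decompositions nor, for the
computation of $H_{n-2}$, any $\ell_2$-cohomology.

\subsection{The rational homotopy type}
By \eqref{manning}, $\pi$ grows subexponentially. It is therefore amenable and
has at most two ends. Poincar\'e duality gives $H_j(\M,\Z)=0$ for $j\geq n$, and
shows that $H_{n-1}(\M,\Z)\cong H^1_c(\M,\Z)$ has rank at most one. So the
reduced rational homology of $\M$ lies in degrees $2$, $3$ and $4$, and has
dimension at most one in degree $4$.

The Hurewicz map of $\M$ is onto in degrees $2$ and $3$. Hence there are a wedge
$W$ of 2-spheres and 3-spheres and a map $W\to\M$ that is an isomorphism on
rational homology in these degrees. By the rational relative Hurewicz theorem,
attaching at most one 4-cell to $W$ extends this map to a rational homology
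equivalence $Y\to\M$. By the Whitehead--Serre theorem \cite[Theorem 8.6]{FHT},
$\Omega Y\to\Omega\M$ is also a rational homology equivalence. So
$H_*(\Omega Y,\Q)$ injects into $H_*(\Omega M,\Q)$.

Suppose that $W$ has infinitely many spheres. The attaching map has compact
image, so it misses two of them away from the base point, and their wedge $K$
is a retract of $Y$. Then $H_*(\Omega K,\Q)$, a tensor algebra on two
generators, injects into $H_*(\Omega M,\Q)$. This contradicts the Main Theorem.
Hence $Y$ is finite. For a finite simply connected complex that is not
elliptic, $\sum_{j\leq i}\dim H_j(\Omega Y,\Q)$ grows exponentially
\cite[\S33]{FHT}. So the Main Theorem, applied to $Y\to M$, shows that $Y$ is
elliptic.

\subsection{The group $H_{n-2}$}
We have $H_{n-2}(\M,\Z)\cong H^2_c(\M,\Z)\cong H^2(M,\Z[\pi])$. The spectral
sequence of the covering gives an exact sequence
\[0\to H^2(\pi,\Z[\pi])\to H^2(M,\Z[\pi])\to
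\operatorname{Hom}_\pi(H_2(\M,\Z),\Z[\pi]).\]
A non-zero element of $\Z[\pi]$ has infinitely many translates with disjoint
supports, so every non-zero submodule of $\Z[\pi]$ has infinite rank over $\Z$.
Since $H_2(\M,\Z)$ has finite rank, the last group in the sequence vanishes.

\subsection{Dimension four}
For infinite amenable $\pi$, the $j$-th $\ell_2$-Betti number of $\M$ is zero
whenever $H_j(\M,\Q)$ is finite dimensional \cite{E}. Here this holds for
every $j$. By Atiyah's index theorem for coverings \cite{At}, $\chi(M)$ is the
alternating sum of these numbers and, for oriented $M$, $|\sigma(M)|$ is at most
the one in degree two. Thus $\chi(M)=\sigma(M)=0$.

If $\pi$ has polynomial growth, it is virtually nilpotent \cite{G2}. After
passing to a finite covering, we may assume that $\pi$ is $\Z$, or $\Z^2$, or
nilpotent of Hirsch length at least $3$. In the second case
$\pi_2(M)\cong H^2(\pi,\Z[\pi])\cong\Z$. We conclude, as in \cite{PP}, with
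three results of J.A. Hillman \cite[Theorems 11.1 and 10.1, Corollary
8.1.1]{Hi}. A closed 4-manifold with $\chi=0$ has a finite covering that is
\begin{enumerate}
\item homeomorphic to $S^3\times S^1$, if $\pi$ has two ends;
\item s-cobordant to $S^2\times\T^2$, if $\pi\cong\Z^2$ and $\pi_2\cong\Z$;
\item homeomorphic to a nilmanifold, if $\pi$ is nilpotent of Hirsch length at
least $3$. \qed
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AF} A. Abbondandolo, A. Figalli, {\it Invariant measures of
Hamiltonian systems with prescribed asymptotic Maslov index,} arXiv:0710.0067.

\bibitem{AH} J.F. Adams, P.J. Hilton, {\it On the chain algebra of a loop
space,} Comment. Math. Helv. {\bf 30} (1956) 305--330.

\bibitem{At} M.F. Atiyah, {\it Elliptic operators, discrete groups and von
Neumann algebras,} Ast\'erisque {\bf 32--33} (1976) 43--72.

\bibitem{BMW} J. Block, F. Manin, S. Weinberger, {\it Persistent homology of
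function spaces,} arXiv:2505.16907.

\bibitem{D} E.I. Dinaburg, {\it On the relations among various entropy
characteristics of dynamical systems,} Math. USSR Izv. {\bf 5} (1971) 337--378.

\bibitem{E} B. Eckmann, {\it Amenable groups and Euler characteristic,}
Comment. Math. Helv. {\bf 67} (1992) 383--393.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, {\it Rational homotopy
theory,} Graduate Texts in Mathematics {\bf 205}, Springer, 2001.

\bibitem{G1} M. Gromov, {\it Homotopical effects of dilatation,} J. Diff. Geom.
{\bf 13} (1978) 303--310.

\bibitem{G2} M. Gromov, {\it Groups of polynomial growth and expanding maps,}
Publ. Math. IH\'ES {\bf 53} (1981) 53--73.

\bibitem{G3} M. Gromov, {\it Metric structures for Riemannian and
non-Riemannian spaces,} Progress in Mathematics {\bf 152}, Birkh\"auser, 1999.

\bibitem{Ha} A. Hatcher, {\it Algebraic topology,} Cambridge University Press,
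2002.

\bibitem{Hi} J.A. Hillman, {\it Four-manifolds, geometries and knots,} Geometry
and Topology Monographs {\bf 5}, 2002.

\bibitem{Man} R. Ma\~n\'e, {\it On the topological entropy of geodesic flows,}
J. Diff. Geom. {\bf 45} (1997) 74--93.

\bibitem{Ma} A. Manning, {\it Topological entropy for geodesic flows,} Ann. of
Math. {\bf 110} (1979) 567--573.

\bibitem{Mi} J. Milnor, {\it Morse theory,} Annals of Mathematics Studies
{\bf 51}, Princeton University Press, 1963.

\bibitem{NR} A. Nabutovsky, R. Rotman, {\it Length of geodesics and
quantitative Morse theory on loop spaces,} Geom. Funct. Anal. {\bf 23} (2013)
367--414.

\bibitem{P} G.P. Paternain, {\it Geodesic flows,} Progress in Mathematics
{\bf 180}, Birkh\"auser, 1999.

\bibitem{PP} G.P. Paternain, J. Petean, {\it Zero entropy and bounded
topology,} arXiv:math/0406051.

\bibitem{Y} Y. Yomdin, {\it Volume growth and entropy,} Israel J. Math.
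{\bf 57} (1987) 285--300.

\end{thebibliography}
\end{document}
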